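\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\COST}{\mathrm{COST}}
\newcommand{\EST}{\mathrm{EST}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}

\title{Approximating Dasgupta Cost from Random Seeds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,\varphi,\e)$-clusterable if it splits into $k$ parts of comparable size, each with inner conductance at least $\varphi$ and outer conductance at most $\e$. Kapralov, Kumar, Lattanzi, Mousavifar and Wrzos-Kaminska [ICALP'25] proved that the Dasgupta cost of a bounded degree graph of this kind can be approximated within a factor $O(\sqrt{\log k}/\varphi^{O(1)})$ in time $\approx n^{1/2+O(\e/\varphi^2)}$, given the cluster labels of $\approx n^{O(\e/\varphi^2)}$ random seed vertices.

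We give a short proof of their theorem. The algorithm counts signed collisions between random walks started at the seeds, and uses the counts as edge weights in the semidefinite relaxation of Charikar and Chatziafratis [SODA'17] on $k$ points. Beyond the standard properties of this relaxation and Cheeger's inequality, the analysis is self-contained. It also gives better bounds: the approximation factor is $O(\sqrt{\log k}/\varphi^3)$, and $O(k^4\log n)$ seeds suffice.
\end{abstract}

\section{Introduction}

A graph with a good clustering has a second layer of structure, namely the pattern of connections between its clusters. Dasgupta's cost~\cite{Das16} measures how well this pattern is described by a hierarchy. For instance, it is much smaller when the clusters are joined along a path than when the same number of edges is spread over all pairs of clusters.

Kapralov, Kumar, Lattanzi, Mousavifar and Wrzos-Kaminska~\cite{KKLMW25} showed that this cost can be estimated in sublinear time from a few {\em seeds}, i.e., random vertices whose clusters are revealed. Their proof has several layers. It extends the spectral dot product oracle of~\cite{GKLMS21}, which inverts a sampled Gram matrix and relies on $\ell_\infty$ bounds for eigenvectors. It uses this oracle to approximate the Laplacian of the graph of clusters, rounds the result to a true Laplacian, and runs a vertex-weighted recursive sparsest cut algorithm. The outcome is related to the input graph through a study of cluster-respecting cuts and a theorem of~\cite{MS21} on expanders. This paper asks:

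\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering Can Dasgupta cost be read off directly from collisions of random walks started at the seeds?}}
\end{center}

It can, and none of the layers above is needed.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Given $O(k^4\log n)$ random seeds, the Dasgupta cost of a bounded degree $(k,\varphi,\e)$-clusterable graph can be approximated within a factor $O(\sqrt{\log k}/\varphi^3)$ in time $\approx n^{1/2+O(\e/\varphi^2)}$.
\end{theorem}

\begin{remark}
This implies the main theorem of~\cite{KKLMW25} (Theorem~2.1 of the arXiv version), under the same hypotheses and in the same model. That theorem allows $\approx n^{O(\e/\varphi^2)}$ seeds, and its proof gives the factor $O(\sqrt{\log k}/\varphi^{11})$. The separate result of~\cite{KKLMW25} on a single irregular expander is not treated here.
\end{remark}

{\bf Related work on $(k,\varphi,\e)$-clusterable graphs.}
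Counting collisions of random walks goes back to the expansion tester of Goldreich and Ron~\cite{GR11}. It was developed into testers for $k$ clusters in~\cite{CPS15,CKKMP18} and into clustering oracles in~\cite{GKLMS21}. We keep the overall plan of~\cite{KKLMW25}: contract the clusters, approximate the quadratic form of the contracted graph using the top of the spectrum of the walk matrix, and let the cost inside the clusters absorb additive errors. Part (a) of our Lemma~\ref{lem:filter} is a polynomial version of their Lemma~2.

The idea of replacing Gram matrix inversion by a signed mixture of walk lengths, given by a polynomial with small coefficients, is due to Kapralov, Kochetkova and Wrzos-Kaminska~\cite{KKW26}; see also~\cite{Wrz26}. The polynomial of~\cite{KKW26} comes from Chebyshev approximation, and its coefficients are bounded by $n^{O(\e\varphi^{-2}\log(1/\e))}$, which is too weak for the running time above. We use the majority polynomial instead, a standard device for error reduction (see, e.g.,~\cite{DGJSV10}). Applying it to a power of the walk matrix avoids the factor $\log(1/\e)$ and takes a few lines to analyze.

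{\bf Related work on hierarchical clustering.}
Charikar and Chatziafratis~\cite{CC17} gave two $O(\sqrt{\log n})$-approximations for general graphs, one by recursive sparsest cut and one by a semidefinite relaxation. The proof in~\cite{KKLMW25} invokes the first, and ours invokes the second. Constant factor approximations for well-clustered graphs, which read the whole input, appear in~\cite{MS21,LMS23}. A sublinear time algorithm for graphs with a planted hierarchy appears in~\cite{KKLM23}. Our comparison between a graph and its contraction uses the familiar Poincar\'e inequality for $\ell_1$ metrics on expanders~\cite{LLR95}, which we reprove.

\subsection{Basic definitions}

Let $G=(V,E)$ have $n$ vertices and maximum degree $d$. As in~\cite{KKLMW25}, we pad $G$ with self-loops to make it $d$-regular, and measure conductance in the padded graph. The $j$-th neighbor of a vertex can be queried in constant time.

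\begin{definition}[$(k,\varphi,\e)$-clustering]
A partition $C_1,\dots,C_k$ of $V$ is a $(k,\varphi,\e)$-clustering if, for all $i,j\in[k]$,
\begin{itemize}
\item $|E(S,C_i\setminus S)|\ge\varphi d|S|$ for every $S\subseteq C_i$ with $|S|\le |C_i|/2$;
\item $|E(C_i,V\setminus C_i)|\le\e d|C_i|$;
\item $|C_i|\le\eta|C_j|$, where $\eta=O(1)$.
\end{itemize}
The {\em label} $\ell(x)$ of a vertex $x$ is the index of its cluster.
\end{definition}

In particular, $n/(\eta k)\le|C_i|\le\eta n/k$. The algorithm is given $n,d,k,\varphi,\e$ and $\eta$.

\begin{definition}[Dasgupta cost~\cite{Das16}]
For distinct leaves $x,y$ of a rooted tree $T$, let $u_T(x,y)$ be the number of leaves below their lowest common ancestor, and let $u_T(x,x)=0$. If the leaf set is $V$, put $\COST_G(T)=\sum_{\{x,y\}\in E}u_T(x,y)$, and let $\OPT(G)$ be the minimum over all such trees. For nonnegative weights $W$ on pairs from $[k]$, define $\COST_W(T)=\sum_{i<j}W_{ij}u_T(i,j)$ and $\OPT(W)$ in the same way.
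\end{definition}

\noindent{\bf The random sample model.} A seed is a pair $(x,\ell(x))$, where $x$ is drawn independently with probability proportional to its degree. In the padded graph, $x$ is therefore uniform.\footnote{If seeds follow the degrees before padding, keep each one with probability $1/\deg(x)$. When all clusters have at least two vertices, which is the only case in which we use seeds, no vertex is isolated and the kept seeds are uniform. This costs a factor $O(d)$ in the number of seeds, within the $d^{O(1)}$ allowed in~\cite{KKLMW25}.} Labels of other vertices cannot be queried.

\section{Technical overview}

This section states the main theorem, the algorithm and three lemmas. Complete proofs are in Appendix~\ref{sec:proof}. As in~\cite{KKLMW25}, $O^*$ hides factors polynomial in $k$, $1/\varphi$, $1/\e$ and $\log n$.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\varphi\in(0,1)$ and $0<\e\le\varphi^2/200$, and suppose that $G$ has a $(k,\varphi,\e)$-clustering. With probability at least $1-n^{-100}$, Algorithm~\ref{alg:main} returns a number $\EST$ with
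\[
\OPT(G)\le\EST\le O\!\left(\frac{\sqrt{\log k}}{\varphi^3}\right)\OPT(G).
\]
It runs in time $O^*\big(d\cdot n^{1/2+O(\e/\varphi^2)}\big)$ and uses $O(k^4\log n)$ seeds.
\end{theorem}

\begin{definition}[Contracted graph]
The contracted graph has vertex set $[k]$ and edge weights $W_{ij}=|E(C_i,C_j)|/(dn)$ for $i\ne j$. It has no vertex weights.
\end{definition}

The proof follows the chain
\[
\frac{k}{dn^2}\OPT(G)\;\approx\;1+\OPT(W)\;\approx\;1+\SDP(W)\;\approx\;1+\SDP(K).
\]
Here $\SDP$ is the value of the relaxation of~\cite{CC17}, and $K$ is a $k\times k$ matrix that can be estimated by counting collisions. The three steps lose factors $O(1/\varphi)$, $\gamma=O(\sqrt{\log k})$ and $O(1/\varphi^2)$, respectively.

\begin{algorithm}[H]
\caption{\textsc{EstimateCost}$(G)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE {\bf if} $n\le\eta k$, read $G$ and {\bf return} the cost of the tree given by Theorem~\ref{thm:cc}
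\FOR{$O(\log n)$ independent rounds}
\STATE $\wh F,\wh F'\gets$ two independent runs of $\textsc{Sketch}(G)$ \hfill{\em \# Algorithm~\ref{alg:sketch}}
\STATE $\wh K\gets\wh F^{T}\wh F'$ \hfill{\em \# signed collision counts}
\STATE compute $\SDP(\wh K)$ to within additive error $1$
\ENDFOR
\STATE $\theta\gets$ the median of the computed values
\STATE {\bf return} $\EST=2\gamma\eta\cdot\frac{dn^2}{k}\,(\theta+3)$ \hfill{\em \# $\gamma$ is from Theorem~\ref{thm:cc}}
\end{algorithmic}
\end{algorithm}

\subsection{Reducing to the contracted graph}

\begin{lemma}\label{lem:contract}
If $n>\eta k$, then
\[
\frac1\eta\,\OPT(G)\;\le\;\frac{dn^2}{k}\big(1+\OPT(W)\big)\;\le\;\frac{11\eta}{\varphi}\,\OPT(G).
\]
\end{lemma}

For the second inequality we need a good tree on the clusters. We take an optimal tree for $G$ and keep one random leaf from each cluster. By expansion, a typical vertex is close in the tree to the representative of its cluster, so little is lost.

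\subsection{A relaxation that accepts signed weights}

The relaxation of~\cite{CC17} on $k$ points has a unit vector $v_i^t$ for each point $i\in[k]$ and each level $t\in[k-1]$. With $\rho^t_{ij}=\frac12\|v_i^t-v_j^t\|_2^2$ and $\rho^0_{ij}=1$, its constraints are, for all $i,j,l\in[k]$ and $t\in[k-1]$,
\[
\rho^t_{ij}\le\rho^{t-1}_{ij},\qquad \rho^t_{il}\le\rho^t_{ij}+\rho^t_{jl},\qquad \sum_{j}\rho^t_{ij}\ge k-t .
\]
Put $\rho_{ij}=\sum_{t=1}^{k-1}\rho^t_{ij}$. For any real $k\times k$ matrix $Z$, let $\SDP(Z)$ be the minimum of $\sum_{i<j}Z_{ij}\rho_{ij}$ over feasible solutions. The entries of $Z$ may have either sign, and the value can still be computed to any additive accuracy in polynomial time.\footnote{The constraints force $\rho^1_{ij}=1$ for $i\ne j$. In the remaining coordinates $\rho^t_{ij}$ ($t\ge2$, $i<j$), the feasible set is convex, lies in the unit cube, and contains a ball of radius $1/\poly(k)$ around the point $\rho^t_{ij}=1-t/k^2$. So the ellipsoid method~\cite{GLS88} applies to every linear objective.}

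\begin{theorem}[{\cite[Section 4]{CC17}}]\label{thm:cc}
There is $\gamma=O(\sqrt{\log k})$, with $\gamma\ge1$, such that all nonnegative weights $W$ on $k$ points satisfy $\SDP(W)\le\OPT(W)\le\gamma\,\SDP(W)$. A tree of cost at most $\gamma\,\SDP(W)$ can be found in polynomial time.
\end{theorem}

We use only two further facts, both immediate from the definition:
\begin{equation}\label{eq:rho}
\text{every feasible $\rho$ satisfies $0\le\rho_{ij}\le k$, and is a sum of arrays $(z_i-z_j)^2$ with $z\in\R^k$.}
\end{equation}
(Take one $z$ for each coordinate of each level.) By the second fact, $\SDP(Z)$ is monotone in the quadratic form $\sum_{i<j}Z_{ij}(z_i-z_j)^2$. It is thus enough to approximate the quadratic form of $W$, and the approximation need not come from a graph.

\subsection{Estimating the quadratic form by signed collisions}

Let $A$ be the adjacency matrix of $G$, let $L=I-A/d$, and let $M=I-L/2$ be the lazy random walk matrix. The matrix $M$ is symmetric and doubly stochastic, with eigenvalues in $[0,1]$.

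A short walk sees the edges between clusters, but short walks from a few seeds do not collide. A long walk produces collisions, but may forget its starting cluster. We therefore combine walks of several lengths so that they act like a single step on the top $k$ eigenvectors of $M$ and like a long walk on the others. Set
\[
\tau=\Big\lfloor\frac1{8\e}\Big\rfloor,\qquad
q=\Big\lceil\frac{32\e}{\varphi^2}\ln n+\log_2\frac1\e\Big\rceil,\qquad
p(y)=\sum_{j=q}^{2q}\binom{2q}{j}y^j(1-y)^{2q-j},
\]
so that $p(y)$ is the probability of at least $q$ heads in $2q$ tosses of a coin of bias $y$. Define
\[
h(\mu)=\mu\cdot p(\mu^\tau)=\sum_t c_t\mu^t,\qquad \Lambda=\sum_t|c_t|,\qquad
K_{ij}=\frac1n\,\one_{C_i}^T\,h(M)^2\,\one_{C_j}.
\]

\begin{lemma}\label{lem:filter}
The polynomial $h$ has the following properties.
\begin{enumerate}
\item[(a)] $\frac12L\preceq I-h(M)^2\preceq\frac2{\varphi^2}L$. Consequently, $\frac12\SDP(W)\le\SDP(K)\le\frac2{\varphi^2}\SDP(W)$.
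\item[(b)] $\|h(M)\|_2\le1$ and $\tr h(M)^4\le k+1$.
\item[(c)] $\Lambda=O^*(n^{71\e/\varphi^2})$ and $\deg h=O^*(1)$.
\end{enumerate}
\end{lemma}

The following procedure gives an unbiased estimate of the matrix with columns $h(M)\one_{C_i}/\sqrt n$, whose Gram matrix is $K$.

\begin{algorithm}[H]
\caption{\textsc{Sketch}$(G)$}\label{alg:sketch}
\begin{algorithmic}[1]
\STATE $s\gets32k^4$, \quad $R\gets\lceil\Lambda^2\sqrt n\,\rceil$, \quad $\wh F\gets0\in\R^{n\times k}$ \hfill{\em \# stored sparsely}
\FOR{each of $s$ fresh seeds $(x,\ell(x))$}
\FOR{$R$ independent trials}
\STATE draw $t$ with probability $|c_t|/\Lambda$, and let $v$ be the end of a $t$-step lazy walk from $x$
\STATE add $\operatorname{sign}(c_t)\,\Lambda\sqrt n/(sR)$ to the entry $\wh F_{v,\ell(x)}$
\ENDFOR
\ENDFOR
\STATE {\bf return} $\wh F$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sketch}
If $\wh F,\wh F'$ are independent outputs of \textsc{Sketch}, then $\E\|\wh F^T\wh F'-K\|_F^2\le8/s$.
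\end{lemma}

The proof is one second moment computation for the whole matrix. It is short because a walk from a uniform seed ends at a uniform vertex, so no estimate for an individual starting vertex is required.

{\small
\begin{thebibliography}{KKLMW25}

\bibitem[CC17]{CC17} M.~Charikar and V.~Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. In {\em SODA}, 2017. Numbering as in arXiv:1609.09548.

\bibitem[CKKMP18]{CKKMP18} A.~Chiplunkar, M.~Kapralov, S.~Khanna, A.~Mousavifar, and Y.~Peres. Testing graph clusterability: algorithms and lower bounds. In {\em FOCS}, 2018.

\bibitem[CPS15]{CPS15} A.~Czumaj, P.~Peng, and C.~Sohler. Testing cluster structure of graphs. In {\em STOC}, 2015.

\bibitem[Das16]{Das16} S.~Dasgupta. A cost function for similarity-based hierarchical clustering. In {\em STOC}, 2016.

\bibitem[DGJSV10]{DGJSV10} I.~Diakonikolas, P.~Gopalan, R.~Jaiswal, R.~Servedio, and E.~Viola. Bounded independence fools halfspaces. {\em SIAM J. Comput.}, 39(8), 2010.

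\bibitem[GKLMS21]{GKLMS21} G.~Gluch, M.~Kapralov, S.~Lattanzi, A.~Mousavifar, and C.~Sohler. Spectral clustering oracles in sublinear time. In {\em SODA}, 2021.

\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[GR11]{GR11} O.~Goldreich and D.~Ron. On testing expansion in bounded-degree graphs. In {\em Studies in Complexity and Cryptography}, Springer, 2011.

\bibitem[KKLM23]{KKLM23} M.~Kapralov, A.~Kumar, S.~Lattanzi, and A.~Mousavifar. Learning hierarchical cluster structure of graphs in sublinear time. In {\em SODA}, 2023.

\bibitem[KKLMW25]{KKLMW25} M.~Kapralov, A.~Kumar, S.~Lattanzi, A.~Mousavifar, and W.~Wrzos-Kaminska. Approximating Dasgupta cost in sublinear time from a few random seeds. In {\em ICALP}, 2025. Numbering as in arXiv:2207.02581.

\bibitem[KKW26]{KKW26} M.~Kapralov, E.~Kochetkova, and W.~Wrzos-Kaminska. Spectral clustering in birthday paradox time. arXiv:2601.05883, 2026.

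\bibitem[LLR95]{LLR95} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. {\em Combinatorica}, 15(2), 1995.

\bibitem[LMS23]{LMS23} S.~Laenen, B.-A.~Manghiuc, and H.~Sun. Nearly-optimal hierarchical clustering for well-clustered graphs. In {\em ICML}, 2023.

\bibitem[MS21]{MS21} B.-A.~Manghiuc and H.~Sun. Hierarchical clustering: $O(1)$-approximation for well-clustered graphs. In {\em NeurIPS}, 2021.

\bibitem[SJ89]{SJ89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. {\em Information and Computation}, 82(1), 1989.

\bibitem[Wrz26]{Wrz26} W.~Wrzos-Kaminska. Recovering planted colorings in sublinear time. arXiv:2608.02338, 2026.

\end{thebibliography}
}

\appendix
\section{Proof of main result (Theorem~\ref{thm:main})}\label{sec:proof}

\subsection{Comparing $G$ with the contracted graph (Proof of Lemma~\ref{lem:contract})}

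For the first inequality, take an optimal tree for $W$ and replace each leaf $i$ by an arbitrary tree on $C_i$. Clusters have at most $\eta n/k$ vertices, so the edges between clusters cost at most $\frac{\eta n}{k}\cdot dn\,\OPT(W)$ in total. There are at most $dn$ other edges, and each costs at most $\eta n/k$.

For the second inequality, let $T$ be an optimal tree for $G$ and write $u=u_T$. Choose representatives $r_i\in C_i$ independently and uniformly, and put
\[
D=d\sum_{x\in V}\E\,u(x,r_{\ell(x)}).
\]

\paragraph{Step 1: $D\le\frac2\varphi\OPT(G)$.}
Give each leaf of $T$ height $0$, and each internal node a height equal to the number of leaves below it. Let the length of a tree edge be half the difference between the heights of its ends. Then $u$ is the path distance between leaves. Hence $u$ is a metric, and it is a nonnegative combination of cut metrics $|\one_S(x)-\one_S(y)|$, one for each tree edge.

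For a set $S\subseteq V$ with $a=|C_i\cap S|$ and $b=|C_i\setminus S|$, expansion of $C_i$ gives
\[
d\sum_{x\in C_i}\E\,|\one_S(x)-\one_S(r_i)|=\frac{2dab}{a+b}\le2d\min(a,b)\le\frac2\varphi\,|E(C_i\cap S,\,C_i\setminus S)|.
\]
Summing over $i$ and over the cuts that make up $u$ yields $D\le\frac2\varphi\sum_{\{x,y\}\in E}u(x,y)$.

\paragraph{Step 2: $D\ge\frac{dn^2}{2k}$.}
List the vertices of $C_i$ by increasing distance from $r_i$. The first $m$ of them all lie below the lowest common ancestor of $r_i$ and the $m$-th. So for $m\ge2$, the $m$-th is at distance at least $m$. Since $n>\eta k$, we have $|C_i|\ge2$, and therefore $\sum_{x\in C_i}u(x,r_i)\ge2+\dots+|C_i|\ge|C_i|^2/2$. Finally, $\sum_i|C_i|^2\ge n^2/k$.

\paragraph{Step 3: restricting the tree.}
Let $T'$ be the tree that $T$ induces on the leaves $r_1,\dots,r_k$, with $r_i$ renamed $i$. Fix $i\ne j$ and condition on $r_i,r_j$. The set $S$ of leaves of $T$ below their lowest common ancestor has size $u(r_i,r_j)$. Any other representative $r_l$ falls in $S$ with probability $|S\cap C_l|/|C_l|\le\frac{\eta k}{n}|S\cap C_l|$. Thus
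\[
\E\,u_{T'}(i,j)\le2+\frac{\eta k}{n}\,\E\,u(r_i,r_j).
\]
For an edge $\{x,y\}$ with $x\in C_i$ and $y\in C_j$, we have $u(r_i,r_j)\le u(r_i,x)+u(x,y)+u(y,r_j)$. There are at most $dn/2$ edges between clusters, and each vertex lies in at most $d$ of them. Summing over these edges gives
\[
dn\,\OPT(W)\le dn\,\E\,\COST_W(T')\le dn+\frac{\eta k}{n}\big(\OPT(G)+D\big).
\]
Multiply by $n/k$, add $dn^2/k$, and apply Step 2 and then Step 1:
\[
\frac{dn^2}{k}\big(1+\OPT(W)\big)\le4D+\eta\big(\OPT(G)+D\big)\le\frac{11\eta}{\varphi}\OPT(G).\tag*{\qed}
\]

\subsection{Properties of the polynomial (Proof of Lemma~\ref{lem:filter})}

For $z\in\R^k$, define $f_z\in\R^V$ by $f_z(x)=z_{\ell(x)}$. A symmetric matrix $N$ with row sums $1$ satisfies $f^T(I-N)f=\frac12\sum_{x,y}N_{xy}(f(x)-f(y))^2$. This applies to $A/d$, and also to $h(M)^2$ because $h(1)=1$. Hence
\begin{equation}\label{eq:forms}
\frac1nf_z^TLf_z=\sum_{i<j}W_{ij}(z_i-z_j)^2,\qquad
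\frac1nf_z^T\big(I-h(M)^2\big)f_z=\sum_{i<j}K_{ij}(z_i-z_j)^2.
\end{equation}

\paragraph{The spectral gap.}
Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $L$. We recall the standard proof (cf.~\cite{CKKMP18,GKLMS21}) that $\lambda_k\le2\e$ and $\lambda_{k+1}\ge\varphi^2/2$. On the $k$-dimensional space of vectors $f_z$, the bound $(z_i-z_j)^2\le2z_i^2+2z_j^2$ gives
\[
f_z^TLf_z\le\frac2d\sum_iz_i^2\,|E(C_i,V\setminus C_i)|\le2\e\|f_z\|_2^2 .
\]
A vector $f$ orthogonal to this space sums to zero on each cluster. Cheeger's inequality~\cite{SJ89}, applied to $G[C_i]$ padded to degree $d$, then states that
\[
\frac1d\sum_{\{x,y\}\in E(G[C_i])}(f(x)-f(y))^2\ge\frac{\varphi^2}2\sum_{x\in C_i}f(x)^2 .
\]
Summing over $i$ gives $f^TLf\ge\frac{\varphi^2}2\|f\|_2^2$. Both eigenvalue bounds follow by the min-max principle.

\paragraph{Parts (a) and (b).}
The coefficients $\binom{2q}{j}$ sum to $4^q$, so for $y\in[0,1]$,
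\[
0\le p(y)\le1,\qquad p(y)\le(4y)^q,\qquad 1-p(y)\le\big(4(1-y)\big)^q .
\]
Let $\lambda$ be an eigenvalue of $L$, and put $\mu=1-\lambda/2$ and $y=\mu^\tau$. Since $0\le h(\mu)\le\mu\le1$, we have $\|h(M)\|_2\le1$ and $1-h(\mu)^2\ge1-\mu=\lambda/2$. For the upper bounds there are two cases.

\begin{itemize}
\item Suppose $\lambda\le2\e$. Then $1-y\le\tau\lambda/2\le\lambda/(16\e)$. Since $2^{-q}\le\e$,
\[
1-p(y)\le2^{-q}\Big(\frac{\lambda}{2\e}\Big)^q\le\frac\lambda2 .
\]
So $1-h(\mu)\le(1-\mu)+(1-p(y))\le\lambda$, and $1-h(\mu)^2\le2\lambda\le2\lambda/\varphi^2$.

\item Suppose $\lambda\ge\varphi^2/2$. Then $1-h(\mu)^2\le1\le2\lambda/\varphi^2$. Moreover, $\tau\ge1/(16\e)$ and $\varphi^2/\e\ge200>128\ln4$, so
\[
4y\le4\exp\Big(-\frac{\varphi^2}{64\e}\Big)\le\exp\Big(-\frac{\varphi^2}{128\e}\Big),
\qquad\text{and}\qquad h(\mu)\le(4y)^q\le n^{-1/4}.
\]
\end{itemize}
This proves the matrix inequalities in (a). It also proves (b), as only $k$ eigenvalues fall in the first case. By~\eqref{eq:forms} and~\eqref{eq:rho}, every feasible $\rho$ now satisfies
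\[
\frac12\sum_{i<j}W_{ij}\rho_{ij}\le\sum_{i<j}K_{ij}\rho_{ij}\le\frac2{\varphi^2}\sum_{i<j}W_{ij}\rho_{ij}.
\]
Minimizing over $\rho$ completes (a).

\paragraph{Part (c).}
The absolute values of the coefficients of $y^j(1-y)^{2q-j}$ sum to $2^{2q-j}$. Hence
\[
\Lambda\le\sum_j\binom{2q}{j}2^{2q-j}\le9^q\le9\e^{-4}n^{71\e/\varphi^2}.
\]
Also, $\deg h\le2q\tau+1=O(\varphi^{-2}\log n+\e^{-1}\log(1/\e))$.\qed

\subsection{Correctness of \textsc{Sketch} (Proof of Lemma~\ref{lem:sketch})}

Let $e_1,\dots,e_k$ be the standard basis of $\R^k$, let $B=n^{-1/2}\sum_{x}\one_xe_{\ell(x)}^T$, and let $F=h(M)B$. Then $K=F^TF$, and $\|F\|_F\le\|B\|_F=1$ by Lemma~\ref{lem:filter}(b).

Consider one seed $x$, and let $Y$ be the average of the vectors $\operatorname{sign}(c_t)\Lambda\one_v$ over its $R$ trials. Given $x$, these vectors are independent, with mean $\sum_tc_tM^t\one_x=h(M)\one_x$. Bounding the covariance of a trial by its second moment, we get
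\[
\E[YY^T\mid x]\preceq h(M)\one_x\one_x^Th(M)+\frac{\Lambda^2}{R}\,\E[\one_v\one_v^T\mid x].
\]
Now average over $x$. Both $x$ and $v$ are uniform, the latter because $M$ is doubly stochastic. Since $R\ge\Lambda^2\sqrt n$,
\[
n\,\E[YY^T]\preceq\Gamma:=h(M)^2+n^{-1/2}I .
\]
By Lemma~\ref{lem:filter}(b), $\|\Gamma\|_2\le2$ and $\tr\Gamma^2\le2\tr h(M)^4+2\le2k+4\le4s$.

The output $\wh F$ is the average of $s$ independent copies of $X=\sqrt n\,Ye_{\ell(x)}^T$, and we have $\E X=F$ and $XX^T=nYY^T$. So the error $\Delta=\wh F-F$ has mean zero, and
\[
\Sigma:=\E[\Delta\Delta^T]=\frac1s\big(\E[XX^T]-FF^T\big)\preceq\frac1s\,\Gamma .
\]
With $\Delta'=\wh F'-F$, write $\wh F^T\wh F'-K=\Delta^TF+F^T\Delta'+\Delta^T\Delta'$. The three terms are pairwise orthogonal in expectation, as $\Delta$ and $\Delta'$ are independent with mean zero. Therefore
\[
\E\|\wh F^T\wh F'-K\|_F^2=2\tr(F^T\Sigma F)+\tr\Sigma^2
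\le\frac{2\|\Gamma\|_2\|F\|_F^2}{s}+\frac{\tr\Gamma^2}{s^2}\le\frac8s.\tag*{\qed}
\]

\subsection{Correctness of \textsc{EstimateCost} (Proof of Theorem~\ref{thm:main})}

If $n\le\eta k$, Theorem~\ref{thm:cc} applied to $G$ gives an $O(\sqrt{\log k})$-approximation in time $O^*(d)$. So assume $n>\eta k$.

By Lemma~\ref{lem:sketch} and Markov's inequality, each round has $\|\wh K-K\|_F\le k^{-2}$ with probability at least $1-8k^4/s=3/4$. In that event, \eqref{eq:rho} and Cauchy--Schwarz give
\[
|\SDP(\wh K)-\SDP(K)|\le k\sum_{i<j}|\wh K_{ij}-K_{ij}|\le k^2\|\wh K-K\|_F\le1 .
\]
The solver adds an error of at most $1$. By a Chernoff bound, the median satisfies $|\theta-\SDP(K)|\le2$ with probability at least $1-n^{-100}$. Lemma~\ref{lem:filter}(a) and Theorem~\ref{thm:cc} then give
\[
\frac{1+\OPT(W)}{2\gamma}\le1+\SDP(K)\le\theta+3\le5+\SDP(K)\le\frac5{\varphi^2}\big(1+\OPT(W)\big).
\]
Multiplying by $2\gamma\eta\,dn^2/k$ and applying Lemma~\ref{lem:contract}, we conclude that
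\[
\OPT(G)\le\EST\le\frac{110\,\gamma\eta^2}{\varphi^3}\,\OPT(G).
\]

\paragraph{Running time and seeds.}
A round uses $2s=64k^4$ seeds and $2sR$ walks of length at most $\deg h$. Each sketch has at most $sR$ nonzero entries, so $\wh K$ can be computed in time $O^*(R)$ after sorting them by vertex. The semidefinite program has size $\poly(k)$ and coefficients of $O^*(1)$ bits, so it takes time $O^*(1)$. By Lemma~\ref{lem:filter}(c), the $O(\log n)$ rounds together take time $O^*(R)=O^*(n^{1/2+142\e/\varphi^2})$ and use $O(k^4\log n)$ seeds.\qed

\end{document}
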